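\documentclass[11pt]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\U{{\rm U}}
\def\SU{{\rm SU}}
\def\PU{{\rm PU}}
\def\F{{\mathbf F}}
\DeclareMathOperator{\rk}{rk}

\title[Equations in unitary groups]{Solving equations inside unitary groups and their ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an equation with coefficients in a universal hyperlinear group has a solution in that same group whenever its content lies outside the second derived subgroup of the free group. For any non-trivial content, a solution exists after a matrix amplification whose size depends only on the content. These statements come from solutions in unitary groups with an error of rank $O(\sqrt n)$, and of bounded rank if the dimension $n$ of the coefficients is prime. We also extend the theorem of Klyachko and Thom on exact solutions in $\SU(p)$ by one step of the lower central series, and prove that no further step is possible. The proofs use the $K$-theory of projective spaces of matrices.
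\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are two classical existence theorems for roots of a non-constant polynomial. Kronecker's theorem produces a root in some extension of the field of coefficients. The fundamental theorem of algebra says that no extension is needed if that field is $\C$. The same distinction arises for equations over groups, and this paper is concerned with theorems of the second kind. The first one is due to Gerstenhaber and Rothaus \cite{GR}: an equation with coefficients in $\U(n)$, in which some variable has non-zero exponent sum, has a solution in $\U(n)$. This property passes to metric ultraproducts of unitary groups, whose subgroups are the hyperlinear groups. Klyachko and Thom \cite{KT} went further and treated the two-variable equations whose content, the word left after erasing the coefficients, lies outside $[\F_2,[\F_2,\F_2]]$. Later work has produced solutions for every non-trivial content, but by theorems of the first kind.

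Our main result replaces the third term of the lower central series by the second derived subgroup, in any number of variables, and keeps the solution inside the given ultraproduct. All remaining non-trivial contents are covered once the matrix size is multiplied by a fixed integer. The idea is to let one auxiliary variable range over contractions which are isometric on a subspace of small codimension. Modulo scalars, these contractions form a space containing $\PU(n)$, on which much higher powers of the class of the tautological line bundle survive. The price is an error of small rank. Applied to $\PU(p)$ itself, the same computation gives exact solutions one step deeper in the lower central series than was known.

Section \ref{prel} reviews earlier work and states the results. Section \ref{top} contains the topological tools. In Section \ref{solv} we solve the equations, construct an equation without solution, and record what remains open.

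\section{The main results}\label{prel}

\subsection{Equations and their contents}
Let $\F_k$ be free on $x_1,\dots,x_k$. We write $[a,b]=aba^{-1}b^{-1}$. The derived series of $\F_k$ is $\F_k=\F_k^{(0)}\supset\F_k^{(1)}\supset\cdots$, and its lower central series is $\F_k=\gamma_1\supset\gamma_2\supset\cdots$. An element $w\in G\ast\F_k$ is viewed as an equation $w=1$ with coefficients in $G$. Its \emph{content} $\varepsilon(w)$ is its image under the retraction onto $\F_k$ which kills $G$, and $|w|$ is the number of letters $x_\nu^{\pm1}$ in $w$. The equation is solvable \emph{in} $G$ if $w(u)=1$ for some $u\in G^k$, and \emph{over} $G$ if it is solvable in an overgroup.

Let $\omega$ be an ultrafilter on a set $I$, and let $(n_i)_{i\in I}$ be positive integers with $\lim_\omega n_i=\infty$. The \emph{universal hyperlinear group} $\prod_\omega\U(n_i)$ is the quotient of $\prod_i\U(n_i)$ by the normal subgroup defined by $\lim_\omega\|u_i-1\|_2=0$. Here $\|\cdot\|_2$ is the normalized Hilbert--Schmidt norm. A group is hyperlinear if it embeds into a group of this form, see \cite{Pestov}.

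Pestov \cite{Pestov} noticed that, by \cite{GR}, an equation over a universal hyperlinear group is solvable in that group if its content is not in $\gamma_2$. Klyachko and Thom \cite{KT} proved that $w\in\SU(p)\ast\F_2$ is solvable in $\SU(p)$ if $p$ is prime and $\varepsilon(w)\notin\gamma_2^p\gamma_3$. They deduced their main theorem, solvability over hyperlinear groups for contents outside $\gamma_3$, by finding the solution in a quotient of $\prod_p\SU(p)$.

Nitsche and Thom \cite{NT} then proved solvability over hyperlinear groups for every non-trivial content. They used coverings and a wreath product construction which goes back to Levin \cite{Levin}. Their overgroup was not shown to be hyperlinear, and they asked when a hyperlinear one exists. They also observed that Howie's conjecture on non-singular systems would remove the hypothesis on the group; a proof of that conjecture is given in the recent preprint \cite{OAI}. Neither result places the solution in a prescribed group. For the special equations $r(x_1,\dots,x_k)=g$ with $1\ne r\in\F_k$, solvability in $\prod_\omega\U(n_i)$ is due to Schneider and Thom \cite{ST}, following work of Elkasapy and Thom \cite{ET} on words outside $\F_2^{(2)}$. These arguments begin by diagonalizing the single coefficient $g$.

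\subsection{Statement of the results}
We embed $\U(n)$ into $\U(mn)$ by $g\mapsto{\rm diag}(g,\dots,g)$, and use the induced embedding of ultraproducts.

\begin{theorem}\label{main}
For every non-trivial $r\in\F_k$ there is an integer $m\ge1$ such that every equation with content $r$ and coefficients in a universal hyperlinear group $\prod_\omega\U(n_i)$ has a solution in $\prod_\omega\U(mn_i)$. If $r\notin\F_k^{(2)}$, then one can take $m=1$, so that the equation is solvable in the given group.
\end{theorem}

In particular, every equation with non-trivial content over a hyperlinear group has a solution in a hyperlinear overgroup. Theorem \ref{main} follows from an estimate which is uniform in the coefficients.

\begin{theorem}\label{rank}
For every non-trivial $r\in\F_k$ there are integers $m,C\ge1$, with $m=1$ if $r\notin\F_k^{(2)}$, such that the following holds. For every $n$ and every $w\in\U(n)\ast\F_k$ with content $r$, there is $u\in\U(mn)^k$ with
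$$\rk(w(u)-1)\le\begin{cases}C|w|&\text{if $n$ is prime,}\\ C|w|\sqrt n&\text{in general.}\end{cases}$$
\end{theorem}

A version for systems is given in Proposition \ref{system}. For comparison, suppose that one applies \cite{GR} on a covering with $m$ sheets, as in \cite{NT}. Then one loses an $n\times n$ block for each independent two-cycle of the covering. For $r\in\gamma_2$ there is always such a cycle, so that this method needs $m\to\infty$ to make the relative error small.

The remaining two results concern exact solutions.

\begin{theorem}\label{exact}
Let $p$ be a prime and $w\in\SU(p)\ast\F_2$. If $\varepsilon(w)\notin\gamma_2^p\gamma_4$, then $w=1$ is solvable in $\SU(p)$.
\end{theorem}

\begin{theorem}\label{sharp}
For every odd prime $p$ there is $w\in\SU(p)\ast\F_2$ with content $[[[x_1,x_2],x_2],x_2]$ such that $w=1$ is not solvable in $\SU(p)$.
\end{theorem}

A content outside $\gamma_4$ satisfies the hypothesis of Theorem \ref{exact} for all but finitely many $p$. The word in Theorem \ref{sharp} lies outside $\gamma_5$ and outside $\F_2^{(2)}$. Hence $\gamma_4$ is the deepest term of the lower central series for which such a theorem holds, and the error in the case $m=1$ of Theorem \ref{rank} cannot be removed, even for coefficients of determinant one.

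\section{The $K$-theory of some spaces of matrices}\label{top}

\subsection{Odd classes and eigenvalues}
We use the $\Z/2$-graded complex $K$-theory of compact spaces, see \cite{Atiyah}. An automorphism $u$ of a vector bundle $E$ over $X$, for instance a map $u\colon X\to\U(N)$, has a class
$$[u]=E_u-E\in K^{-1}(X)=\ker\big(K(X\times S^1)\to K(X)\big),$$
where $E_u$ is the mapping torus. We have $[uv]=[u]+[v]$, and constant maps have class zero. As an ideal of $K(X\times S^1)$, this kernel has square zero and is stable under the operations $\lambda^j$, $j\ge1$. Hence, for $a,b\in K^{-1}(X)$ and a line bundle $L$,
\begin{equation}\label{lambda}
\lambda^j(a+b)=\lambda^ja+\lambda^jb,\qquad\lambda^j(La)=L^j\lambda^ja.
\end{equation}
From now on, products of odd classes are taken in the graded ring $K^*(X)$. We put
$$\Omega_d(a)=\lambda^1a\cdot\lambda^2a\cdots\lambda^da.$$

Let $v$ be the identity map of $\U(n)$. Then $K^*(\U(n))$ is the exterior algebra over $\Z$ on $[\Lambda^1v],\dots,[\Lambda^nv]$, see \cite[\S2.7]{Atiyah}. The identity
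$$\sum_{j\ge1}t^j[\Lambda^jv]=(1+t)^n\sum_{j\ge1}t^j\lambda^j[v]$$
shows that it is also the exterior algebra on $\lambda^1[v],\dots,\lambda^n[v]$. As it is free abelian, we have $K^*(X\times\U(n))=K^*(X)\otimes K^*(\U(n))$.

The next lemma is a consequence of the classical rank filtration of $\U(N)$, and we claim no novelty for it.

\begin{lemma}\label{eigen}
Let $W_1,\dots,W_s\colon X\to\U(N)$ be continuous and $1\le d\le N$. If $\prod_i\Omega_d([W_i])\ne0$, then $X$ has a point at which $\dim\ker(W_i+1)\ge d$ for all $i$.
\end{lemma}

\begin{proof}
Let $R=\{u\in\U(N)\mid\rk(u-1)\le d-1\}$. To a point $(z,l)\in S^1\times\C P^{N-1}$ associate the unitary which is $z$ on the line $l$ and $1$ on $l^\perp$. Multiplication of these unitaries defines a map
$$\rho\colon(S^1\times\C P^{N-1})^{d-1}\to R.$$
In the standard cell decomposition of $\U(N)$ by products of such unitaries, $R$ consists of the cells with at most $d-1$ factors. Thus $H_*(R,\Z)$ is free and $\rho$ is onto in homology, see \cite[Chapter IV]{SE} and \cite{Miller}. It follows that $K^*(R)$ is torsion-free, and the Chern character shows that $\rho^*$ is injective on $K^*(R)$.

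Let $a$ be the class of the inclusion $R\subset\U(N)$. Then $\rho^*a=\sum_{i=1}^{d-1}H_i\tau_i$, where $H_i$ is the tautological bundle of the $i$-th projective space and $\tau_i$ generates $K^{-1}$ of the $i$-th circle. By \eqref{lambda}, each $\lambda^j\rho^*a$ lies in the ideal generated by $\tau_1,\dots,\tau_{d-1}$. Since $\tau_i^2=0$, we get $\Omega_d(a)=0$.

Suppose that there is no point as in the statement. Then $X$ is a union of compact sets $X_1,\dots,X_s$ with $\dim\ker(W_i+1)<d$ on $X_i$. By compactness there is $\delta>0$ such that, at every point of $X_i$, fewer than $d$ eigenvalues $z$ of $W_i$ satisfy $|z+1|<\delta$. Choose $f\colon S^1\to S^1$ homotopic to the identity with $f(z)=1$ for $|z+1|\ge\delta$. On $X_i$, the map $W_i$ is homotopic to $f(W_i)$, which takes values in $R$. So $\Omega_d([W_i])$ vanishes on $X_i$, and the product of these classes vanishes on $X$.
\end{proof}

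\subsection{Contractions of small defect}
Let $V=\C^n$, and let $P$ be the projective space of $M_n(\C)$. We represent its points by matrices $y$ of operator norm one. Let $L$ be the tautological line bundle, with fibre $\C y$ at $[y]$, and put $\xi=L-1$. For $0\le h<n$ consider the compact set
$$B_h=\{[y]\in P\mid\rk(1-y^*y)\le h\}.$$
Thus $B_0=\PU(n)$ and $B_{n-1}=P$.

\begin{lemma}\label{height}
Let $Y$ be a finite complex, and let $\alpha=\sum_{j\ge0}a_j\xi^j$ be a finite sum with $a_j\in K^*(Y)$.
\begin{enumerate}
\item If $\alpha=0$ in $K^*(B_h\times Y)$, then $a_j=0$ for all $j<(h+1)^2$.
\item If $n=p$ is prime and $\alpha\in pK^*(B_h\times Y)$, then $a_j\in pK^*(Y)$ for all $j<(h+1)p$.
\end{enumerate}
\end{lemma}

For $h=0$, the ring $K^*(\PU(p))$ is known from Petrie's work \cite{Petrie}. The comparison of kernels and cokernels used below is familiar from the study of spaces of matrices of constant rank \cite{Westwick}.

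\begin{proof}
Let $\sigma_1(y)\ge\dots\ge\sigma_n(y)$ be the singular values of $y$.

(1) The matrices of rank less than $n-h$ form an algebraic cone of codimension $(h+1)^2$. Choose a linear subspace $E\subset M_n(\C)$ of dimension $(h+1)^2$ which meets this cone only in zero. For $0\ne y\in E$ we have $\sigma_{n-h}(y)>0$, and we define
$$y'=y\cdot\max\big(|y|,\sigma_{n-h}(y)\big)^{-1}$$
by functional calculus. The $n-h$ largest singular values of $y'$ equal $1$, and $(zy)'=(z/|z|)y'$ for $z\in\C^\times$. So $y\mapsto y'$ induces a continuous map $\mathbb P(E)\to B_h$ which pulls $L$ back to the tautological bundle. The claim follows from
$$K^*(\mathbb P(E)\times Y)=K^*(Y)[\xi]/(\xi^{(h+1)^2}).$$

(2) The complement of $B_h$ is the union of the open sets $O_i=\{\sigma_i>\sigma_{i+1}\}$ with $1\le i\le p-h-1$. We claim that $\xi^p$ is divisible by $p$ on every compact subset of $O_i$. Over $O_i$, the eigenvectors of $|y|$ for its $i$ largest eigenvalues span a subbundle $E\subset V$. The bundle $E\otimes L$ is contained in $V\otimes L$, and it embeds into $V$ by $v\otimes y\mapsto yv$. Let $D'$ and $D$ be the respective complements. They have rank $p-i<p$, and
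$$D'\oplus V\cong D\oplus(V\otimes L).$$
Taking $p$-th exterior powers gives
$$\sum_{j=1}^p\binom pj\Lambda^{p-j}D'=\sum_{j=1}^p\binom pjL^j\Lambda^{p-j}D.$$
Hence $\xi^p\equiv L^p-1\equiv0$ modulo $p$, as claimed.

Next, let a finite complex $X$ be the union of subcomplexes $X_1$ and $X_2$. Suppose that $a\in K^*(X)$ is divisible by $p$ on $X_1$, and that $b\in K(X)$ is divisible by $p$ on $X_2$. Then $ab$ is divisible by $p$. Indeed, the image of $a$ in $K^*(X;\Z/p)$ lifts to
$$K^*(X,X_1;\Z/p)\cong K^*(X_2,X_1\cap X_2;\Z/p).$$
This group is annihilated by $p$ (also for $p=2$, see \cite{AT}), and therefore by $b$. So $ab$ maps to zero in $K^*(X;\Z/p)$, which means that it is divisible by $p$.

By continuity of $K$-theory, $\alpha$ is divisible by $p$ on $N\times Y$ for some compact neighbourhood $N$ of $B_h$. After a sufficiently fine triangulation, $P$ is the union of a subcomplex of $N$ and one subcomplex of each $O_i$. Applying the last paragraph $p-h-1$ times, we find that $\xi^{(p-h-1)p}\alpha$ is divisible by $p$ in $K^*(P\times Y)=K^*(Y)[\xi]/(\xi^{p^2})$. This is the assertion.
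\end{proof}

\subsection{Conjugation by a contraction}\label{dilation}
We need a substitute for $z\mapsto y^jzy^{-j}$ when $y$ is not unitary. It comes from a homogeneous variant of the usual isometric dilation. Fix $J\ge0$, give $M_n(\C)$ the Hilbert--Schmidt inner product, and put
$$\mathcal H=\bigoplus_{j=0}^JV\otimes M_n(\C)^{\otimes j}.$$
For $y$ of operator norm one, let $\hat y$ be the positive multiple of $y$ which is a unit vector. Let $\iota_0(y)\colon V\to\mathcal H$ be the inclusion of the summand $j=0$, and define recursively
$$\iota_{j+1}(y)v=\iota_j(y)yv+(1-y^*y)^{1/2}v\otimes\hat y^{\otimes(j+1)}\qquad(0\le j<J).$$
The two terms are orthogonal, so that each $\iota_j(y)$ is an isometry. It depends continuously on $y$, and $\iota_j(cy)=c^j\iota_j(y)$ for $|c|=1$. Hence, for $z\in\U(n)$, the unitary
$$\theta_j(z)=1+\iota_j(z-1)\iota_j^*\in\U(\mathcal H)$$
depends only on $z$ and $[y]$. It satisfies $\theta_j(z)\iota_j=\iota_jz$ and is the identity on $(\iota_jV)^\perp$. The formula $v\otimes y^{\otimes j}\mapsto\iota_j(y)v$ identifies $V\otimes L^j$ with the subbundle $\iota_jV$, and $\theta_j(z)$ acts on it as $z\otimes1$. So, if $[y]$ and $z$ depend continuously on a point of a compact space, then
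\begin{equation}\label{twist}
[\theta_j(z)]=L^j[z].
\end{equation}

Finally, let $[y]\in B_h$. Then $y$ is isometric on $\ker(1-y^*y)$, and we may choose $\bar y\in\U(n)$ which agrees with $y$ on this subspace. The recursion shows that
\begin{equation}\label{defect}
\rk\big(\iota_{j+e}(y)-\iota_j(y)\bar y^e\big)\le h\qquad(e=\pm1,\quad 0\le j,j+e\le J).
\end{equation}
We will choose $\bar y$ at a single point only, so that no continuity is required of it.

\section{Solutions of equations}\label{solv}

We write $\partial_\nu r\in\Z[\F_k]$ for the Fox derivative of $r$ with respect to $x_\nu$, see \cite{Fox}. An occurrence $r=fx_\nu f'$ contributes $f$ to it, and an occurrence $r=fx_\nu^{-1}f'$ contributes $-fx_\nu^{-1}$. Let $N$ be normal in $\F_k$ and $r\in N$. The images of the $\partial_\nu r$ in $\Z[\F_k/N]$ are the coordinates of the one-cycle traced by $r$ in the Cayley graph of $\F_k/N$. This cycle is zero if and only if $r\in[N,N]$.

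\subsection{Systems of equations up to small rank}

\begin{proposition}\label{system}
Let $r_1,\dots,r_s\in\F_k$ lie in the kernel of a homomorphism $\varphi\colon\F_k\to\langle t\rangle$, $x_\nu\mapsto t^{a_\nu}$. Suppose that the matrix $(\varphi(\partial_\nu r_i))$ over $\Z[t^{\pm1}]$ has a non-zero $s\times s$ minor
$$\Delta=(t-1)^c\Delta_0,\qquad\Delta_0(1)\ne0.$$
Let $w_i\in\U(n)\ast\F_k$ have content $r_i$, and let $\ell\ge1$ be an integer with $\ell\ge|a_\nu||w_i|$ for all $i,\nu$. Then there is $u\in\U(n)^k$ with
$$\rk(w_i(u)-1)\le2\ell\sqrt{cn}\qquad(1\le i\le s).$$
If $n$ is a prime which does not divide $\Delta_0(1)$, then the bound can be replaced by $2\ell c$.
\end{proposition}

The hypothesis says that the covering of the presentation complex determined by $\varphi$ has trivial second homology. For trivial $\varphi$ we have $c=0$ and recover the theorem of Gerstenhaber and Rothaus.

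\begin{proof}
We first prove the following claim. Let $0\le h<n$ and $1\le d\le n$, and assume that
\begin{equation}\label{nonzero}
\prod_{j=1}^d\Delta(L^j)\ne0\quad\text{in }K(B_h).
\end{equation}
Then there is $u\in\U(n)^k$ with $\rk(w_i(u)-1)\le n-d+2\ell h$ for all $i$.

We may assume that $\Delta$ is formed from the first $s$ variables. Substitute $x_\nu=v_\nu y^{a_\nu}$ for $\nu\le s$, and $x_\nu=y^{a_\nu}$ for $\nu>s$. Then $w_i$ takes the form
$$z_0y^{e_1}z_1\cdots y^{e_b}z_b,\qquad b\le\ell,\quad e_q=\pm1,\quad z_q\in\U(n)\ast\langle v_1,\dots,v_s\rangle,$$
where we suppress the dependence on $i$. Put $j_q=\ell+e_1+\dots+e_q$. These numbers lie between $0$ and $2\ell$, and $j_0=j_b=\ell$ because $\varphi(r_i)=1$. Using Section \ref{dilation} with $J=2\ell$, define
$$W_i\colon B_h\times\U(n)^s\to\U(\mathcal H),\qquad W_i([y],v)=\theta_{j_0}(-z_0)\theta_{j_1}(z_1)\cdots\theta_{j_b}(z_b).$$
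The class $[z_q]$ is the sum of the classes $[v_\nu]$, weighted by their exponent sums in $z_q$. By \eqref{twist} and the definition of the Fox derivative,
$$[W_i]=L^\ell\sum_{\nu=1}^sA_{i\nu}(L)[v_\nu],\qquad\text{where }A_{i\nu}=\varphi(\partial_\nu r_i).$$
Now \eqref{lambda} gives $\lambda^j[W_i]=L^{j\ell}\sum_\nu A_{i\nu}(L^j)\lambda^j[v_\nu]$. The classes $\lambda^j[v_\nu]$ with $j\le n$ are exterior generators. Hence, up to a sign and a power of $L$,
$$\prod_{i=1}^s\Omega_d([W_i])=\prod_{j=1}^d\Delta(L^j)\cdot\prod_{\nu=1}^s\Omega_d([v_\nu]),$$
and this is non-zero by \eqref{nonzero}. Lemma \ref{eigen} provides a point $([y],v)$ with $\dim\ker(W_i+1)\ge d$ for all $i$.

At this point choose $\bar y$ as in \eqref{defect}, and let $u\in\U(n)^k$ be obtained from $v$ and $\bar y$ by our substitution. Put $\iota=\iota_\ell(y)$. In the product $W_i\iota$, we move the isometry from right to left, using alternately $\theta_j(z)\iota_j=\iota_jz$ and \eqref{defect}. This gives
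\begin{equation}\label{compare}
\rk\big(W_i\iota+\iota w_i(u)\big)\le\ell h.
\end{equation}
Again by \eqref{defect}, the space $S=\sum_q\iota_{j_q}V$ has dimension at most $n+\ell h$. Since $W_i$ is the identity on $S^\perp$, the space $S$ contains $\ker(W_i+1)$. It also contains $\iota V$, so these two subspaces meet in dimension at least $d-\ell h$. Thus $\rk(W_i\iota+\iota)\le n-d+\ell h$. Together with \eqref{compare}, this proves the claim.

It remains to choose $d$ and $h$. After multiplication by a power of $t$, the product $\prod_{j=1}^d\Delta(t^j)$ is a polynomial in $t-1$ with lowest term
$$(d!)^c\,\Delta_0(1)^d\,(t-1)^{cd}.$$
For the first bound, take $d=n$ and $h=\lfloor\sqrt{cn}\rfloor$. If $h\ge n$, there is nothing to prove. Otherwise $cn<(h+1)^2$, and \eqref{nonzero} holds by Lemma \ref{height}(1).

For the second bound, let $n=p$. We may assume $1\le c\le p$, as the case $c=0$ has just been treated and the bound is trivial for $c>p$. Take $d=p-1$ and $h=c-1$. The lowest coefficient is prime to $p$, and $cd<(h+1)p$. So \eqref{nonzero} holds by Lemma \ref{height}(2), and we obtain the bound $1+2\ell(c-1)\le2\ell c$.
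\end{proof}

\subsection{Finite coverings}
If $r\in\F_k^{(2)}$, then all the polynomials $\varphi(\partial_\nu r)$ vanish. We will see that Proposition \ref{system} still applies on a suitable finite covering. By a \emph{monomial representation} of a group we mean a representation by square matrices which have exactly one non-zero entry in each row and column, this entry being a Laurent monomial in finitely many indeterminates. The next lemma is close to results of Kielak \cite{Kielak} on residually finite rationally solvable groups in the sense of Agol \cite{Agol}. We give a direct proof based on the same use of leading terms.

\begin{lemma}\label{cover}
For every non-trivial $r\in\F_k$ there are an index $\nu$ and a monomial representation $\mu$ of $\F_k$, in one indeterminate $t$, with $\mu(r)=1$ and $\det\mu(\partial_\nu r)\ne0$. If $r\notin\F_k^{(2)}$, then $\mu$ can be taken one-dimensional.
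\end{lemma}

\begin{proof}
Choose $e$ with $r\in\F_k^{(e)}\setminus\F_k^{(e+1)}$, and put $Q=\F_k/\F_k^{(e)}$. Some $\partial_\nu r$ has non-zero image in $\Z[Q]$. It suffices to find, for each $0\ne\alpha\in\Z[Q]$, a monomial representation $\mu$ of $Q$ with $\det\mu(\alpha)\ne0$. Indeed, a non-zero Laurent polynomial remains non-zero when suitable powers of $t$ are substituted for its indeterminates. If $e\le1$, then $\Z[Q]$ is itself a Laurent polynomial ring, and the tautological one-dimensional representation will do.

In general, say that $\mu$ \emph{suits} $\alpha$ if $\det\big((\mu\otimes\pi)(\alpha)\big)\ne0$ for every monomial representation $\pi$ of $Q$. Tensor factors are always given disjoint sets of indeterminates. If $\mu$ suits $\alpha$, then so does every $\mu\otimes\mu'$. We show, by induction on the size of the support, that some representation suits each $\alpha\ne0$. For a support of size one, take the trivial representation.

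If the support is larger, multiply $\alpha$ by a group element so that the support contains $1$. Let $i<e$ be maximal such that the support lies in $Q^{(i)}$, and choose $g\notin Q^{(i+1)}$ in the support. A lift of $g$ to $\F_k$ traces a loop in the Cayley graph of $\F_k/\F_k^{(i)}$, and this loop is a non-zero cycle. Free solvable groups are residually finite \cite{Gruenberg}, so the vertices of the loop remain distinct in some finite quotient $\F_k/N$ with $N\supset\F_k^{(i)}$. Hence the lift is non-zero in the free abelian group $N/[N,N]$. Since $\F_k^{(e)}\subset[N,N]$, this group is also the abelianization of $Q_1=N/\F_k^{(e)}$. Note that $Q_1$ is normal of finite index in $Q$ and contains the support of $\alpha$.

Let $q$ run over a transversal of $Q_1$ in $Q$. Choose a homomorphism $\psi\colon Q_1\to\Z$ which is non-zero on each of the finitely many elements $qgq^{-1}$, and put $\psi_q(x)=\psi(qxq^{-1})$. Let $\alpha_q$ be the sum of those terms of $\alpha$ on which $\psi_q$ is minimal. Since $\psi_q(g)\ne\psi_q(1)$, each $\alpha_q$ has smaller support than $\alpha$. By induction, and by taking a tensor product, there is $\mu_1$ which suits all the $\alpha_q$.

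Let $\mu_0$ be induced from the character $t^\psi$ of $Q_1$, where $t$ is a new indeterminate. Its restriction to $Q_1$ is diagonal, with entries $t^{\psi_q}$. Therefore $(\mu_0\otimes\mu_1\otimes\pi)(\alpha)$ is block diagonal, and the coefficient of the lowest power of $t$ in the block indexed by $q$ is $(\mu_1\otimes\pi)(\alpha_q)$. This coefficient is a non-singular matrix, so the block is non-singular. Thus $\mu_0\otimes\mu_1$ suits $\alpha$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{rank}}

\begin{proof}[Proof of Theorem \ref{rank}]
Take $\mu$ from Lemma \ref{cover}, and let $m$ be its dimension. We lift the equation as in \cite{NT}. Let $\widetilde\F$ be free on letters $x_{\nu,i}$ with $1\le\nu\le k$ and $1\le i\le m$. Define $\varphi\colon\widetilde\F\to\langle t\rangle$ by letting $\varphi(x_{\nu,i})$ be the non-zero entry in row $i$ of $\mu(x_\nu)$. Replacing this entry by the letter $x_{\nu,i}$, for all $i$, we obtain a monomial matrix $X_\nu$ over the group $\U(n)\ast\widetilde\F$. Let a coefficient $g$ act as ${\rm diag}(g,\dots,g)$. Since $\mu(r)=1$, we have
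$$w(X_1,\dots,X_k)={\rm diag}(w_1,\dots,w_m)$$
with $w_i\in\U(n)\ast\widetilde\F$ and $|w_i|\le|w|$. The contents $r_i$ of the $w_i$ depend only on $r$ and $\mu$, and $\varphi(r_i)=1$.

An occurrence $r=fx_\nu f'$ gives an occurrence of $x_{\nu,j}$ in $r_i$, where $j$ is determined by $\mu(f)_{ij}\ne0$. The image under $\varphi$ of the preceding part of $r_i$ is $\mu(f)_{ij}$. The same holds for occurrences of $x_\nu^{-1}$, with $fx_\nu^{-1}$ in place of $f$ and with the letter itself included. Hence
$$\varphi(\partial_{\nu,j}r_i)=\mu(\partial_\nu r)_{ij}.$$
For the index $\nu$ given by Lemma \ref{cover}, Proposition \ref{system} therefore applies to $w_1,\dots,w_m$ with $\Delta=\det\mu(\partial_\nu r)$. We can take $\ell=a|w|$, where $a\ge1$ bounds the absolute values of the exponents in the matrices $\mu(x_1),\dots,\mu(x_k)$.

Substituting the resulting unitaries into $X_1,\dots,X_k$, we get $u\in\U(mn)^k$ with
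$$\rk(w(u)-1)\le2ma|w|\sqrt{cn}.$$
If $n$ is a prime not dividing $\Delta_0(1)$, we get the bound $2mac|w|$. For the remaining primes, the rank is at most $mn\le m|\Delta_0(1)|$. The numbers $m$, $a$, $c$ and $\Delta_0(1)$ depend only on $r$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift the finitely many coefficients of the equation $w$ to $\prod_i\U(n_i)$. This gives equations $w_i\in\U(n_i)\ast\F_k$ with content $r$ and $|w_i|\le|w|$. Choose $u_i\in\U(mn_i)^k$ by Theorem \ref{rank}. Then
$$\|w_i(u_i)-1\|_2^2\le\frac{4\rk(w_i(u_i)-1)}{mn_i}\le\frac{4C|w|}{m\sqrt{n_i}},$$
which tends to zero along $\omega$. So $(u_i)_i$ represents a solution.
\end{proof}

\subsection{Exact solutions in $\SU(p)$}
For $r\in\gamma_2$, let $A_\nu(r)$ be the image of $\partial_\nu r$ in the group ring $\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$ of the abelianization.

\begin{proposition}\label{criterion}
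Let $p$ be prime, and let $w\in\SU(p)\ast\F_k$ have content $r\in\gamma_2$. Suppose that some integral linear combination $A=\sum_\nu a_\nu A_\nu(r)$ satisfies
$$\prod_{j=1}^{p-1}A(t_1^j,\dots,t_k^j)\ne0\quad\text{in }(\Z/p)[t_1,\dots,t_k]/(t_1^p-1,\dots,t_k^p-1).$$
Then $w=1$ is solvable in $\SU(p)$.
\end{proposition}

\begin{proof}
As all exponent sums of $w$ vanish, there is a well-defined map
$$W\colon\PU(p)^k\times\U(p)\to\U(p),\qquad W([y_1],\dots,[y_k],v)=-w(v^{a_1}y_1,\dots,v^{a_k}y_k).$$
Let $L_\nu$ be the tautological bundle on the $\nu$-th factor $\PU(p)=B_0$. We can write $W$ as a product of conjugates $f(y)v^{\pm a_\nu}f(y)^{-1}$, followed by $-w(y)$. There is one conjugate for each letter $x_\nu^{\pm1}$ of $w$. The word $f$ is the initial segment of $w$ which ends just before that letter if its exponent is $+1$, and just after it otherwise. If $f$ has exponent sums $e_1,\dots,e_k$, then $f(y)$ defines an isomorphism $V\otimes L_1^{e_1}\cdots L_k^{e_k}\to V$. Hence $[f(y)vf(y)^{-1}]=L_1^{e_1}\cdots L_k^{e_k}[v]$, and
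$$[W]=A(L_1,\dots,L_k)[v]+[w(y)].$$
The last summand comes from $\PU(p)^k$. Expand $\Omega_{p-1}([W])$ in the exterior basis of $K^*(\U(p))$. By \eqref{lambda}, the coefficient of $\Omega_{p-1}([v])$ is
$$\prod_{j=1}^{p-1}A(L_1^j,\dots,L_k^j)\in K(\PU(p)^k).$$
Up to a unit, this is a polynomial in the classes $L_\nu-1$. By hypothesis, some monomial with all exponents less than $p$ has a coefficient prime to $p$. Applying Lemma \ref{height}(2) with $h=0$ to each of the $k$ factors, we see that this class is non-zero.

By Lemma \ref{eigen}, some value of $w$ on $\U(p)^k$ has the eigenvalue $1$ with multiplicity at least $p-1$. This value has determinant one, so it is the identity. Multiplying the variables by scalars, we obtain a solution in $\SU(p)$.
\end{proof}

Put $\xi_\nu=t_\nu-1$. The hypothesis of Proposition \ref{criterion} holds whenever the lowest homogeneous part $q$ of $A$ in $(\Z/p)[[\xi_1,\dots,\xi_k]]$ is a product of linearly independent linear forms. Indeed, $t_\nu^j-1=j\xi_\nu+\cdots$, so the lowest part of the product is $\pm q^{p-1}$. The ideal $(\xi_1^p,\dots,\xi_k^p)$ is homogeneous and invariant under linear changes of coordinates over $\Z/p$. Therefore it contains neither $q^{p-1}$ nor the product.

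\begin{proof}[Proof of Theorem \ref{exact}]
Let $r=\varepsilon(w)$. If $r\notin\gamma_2$, the assertion is contained in \cite{GR}. Otherwise
$$r\in[x_1,x_2]^{d_0}\,[x_1,[x_1,x_2]]^{d_1}\,[x_2,[x_1,x_2]]^{d_2}\,\gamma_4,$$
where $p$ does not divide all of $d_0,d_1,d_2$. The map $D=(A_1,A_2)$ is a homomorphism on $\gamma_2$. It satisfies $D([x_1,x_2])=(-\xi_2,\xi_1)$ and $D([f,g])=(\bar f-1)D(g)$ for $g\in\gamma_2$, where $\bar f$ is the image of $f\in\F_2$ in the abelianization. It follows that
$$D(r)\equiv(d_0+d_1\xi_1+d_2\xi_2)\cdot(-\xi_2,\xi_1)\mod(\xi_1,\xi_2)^3.$$
If $p\nmid d_0$, then $A_2(r)$ has lowest part $d_0\xi_1$ modulo $p$. If $p\mid d_0$, choose $a_1,a_2$ such that $a_2\xi_1-a_1\xi_2$ and $d_1\xi_1+d_2\xi_2$ are independent modulo $p$. Their product is then the lowest part of $a_1A_1(r)+a_2A_2(r)$. In both cases Proposition \ref{criterion} applies.
\end{proof}

\begin{remark}
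With more variables, Proposition \ref{criterion} reaches arbitrarily deep into the lower central series. For $r=[x_k,[\dots,[x_2,x_1]\dots]]$ with $k\ge2$, we have $A_1(r)=\xi_2\cdots\xi_k$. Hence every equation over $\SU(p)$ with this content is solvable in $\SU(p)$, for every prime $p$. The case $p=2$ is treated in \cite{KT}.
\end{remark}

\subsection{An equation without solution}
Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$, viewed as a central element of $\SU(p)$. To prove Theorem \ref{sharp}, we deform the word map so that it misses $\zeta$, and then approximate the deformation by a word with coefficients. The second step is a continuous analogue of the theorem of Maurer and Rhodes \cite{MR} on finite simple groups.

\begin{lemma}\label{dense}
Let $r\in[\F_2,\F_2]$ and $X=\PU(p)^2$. Every continuous map $X\to\SU(p)$ homotopic to the word map of $r$ is a uniform limit of word maps with coefficients in $\SU(p)$ and content $r$.
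\end{lemma}

\begin{proof}
Let $\mathcal G\subset C(X,\SU(p))$ be the closure of the group of word maps with trivial content. Let $\mathfrak g$ consist of those $f\in C(X,\mathfrak{su}(p))$ with $\exp(\mathbb Rf)\subset\mathcal G$. By the Trotter product and commutator formulas, $\mathfrak g$ is a closed Lie subalgebra. It contains the constants $a\in\mathfrak{su}(p)$ and the functions ${\rm Ad}(x_\nu)a$.

The adjoint representation is absolutely irreducible, so the operators ${\rm ad}(a)$ generate the algebra of all real endomorphisms of $\mathfrak{su}(p)$. Hence $\mathfrak g=\mathcal A\otimes\mathfrak{su}(p)$ for a closed subspace $\mathcal A\subset C(X,\mathbb R)$. Taking brackets shows that $\mathcal A$ is an algebra. It contains $1$ and separates points, so it equals $C(X,\mathbb R)$. Every null-homotopic map is a finite product of exponentials, and thus lies in $\mathcal G$. Multiplication by $r$ gives the result.
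\end{proof}

Call $y\in\U(p)$ \emph{equidistributed} if its eigenvalues are the vertices of a regular $p$-gon. In that case $y,y^2,\dots,y^{p-1}$ are linearly independent and have trace zero. If $[b,y]=\zeta$, then both $b$ and $y$ are equidistributed. The equidistributed elements of $\SU(p)$ form the conjugacy class $\mathcal C$ with spectrum $\{1,\zeta,\dots,\zeta^{p-1}\}$. Put
$$M=\{(b,[y])\in\SU(p)\times\PU(p)\mid[b,y]=\zeta\}.$$
This is a single orbit under conjugation, and hence a closed manifold.

\begin{lemma}\label{section}
The bundle $E=L\oplus L^2\oplus\dots\oplus L^{p-1}$ has a nowhere vanishing section over $M$.
\end{lemma}

\begin{proof}
Let $(b,[y])\in M$, and let $v$ be a unit vector fixed by $b$. Then $v,yv,\dots,y^{p-1}v$ is an orthonormal basis of eigenvectors of $b$. The condition
$$\det(v,yv,\dots,y^{p-1}v)=\det(y)^{(p-1)/2}$$
depends only on $[y]$ and determines $v$ up to a power of $\zeta$. We obtain a map from $M$ to the lens space $S^{2p-1}/\langle\zeta\rangle$. Let $T={\rm Hom}(\C v,v^\perp)$ be the pull-back of the tangent bundle of $\C P^{p-1}$ to the lens space. Restricting the operators $y^j$ to $\C v$ identifies $E$ with the pull-back of $T$ to $M$.

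The first obstruction to a section of the sphere bundle of $T$ is the Euler class. It is a multiple of $\chi(\C P^{p-1})=p$ in $H^{2p-2}(S^{2p-1}/\langle\zeta\rangle,\Z)=\Z/p$, and so it vanishes. The only other obstruction has coefficients in $\pi_{2p-2}(S^{2p-3})=\Z/2$. Therefore the fibrewise localization of this sphere bundle away from $2$ has a section. Fibrewise localization commutes with pull-backs and is unique up to fibre homotopy equivalence \cite{May}. So the same is true for the sphere bundle $S(E)$ over $M$.

The determinant trivializes $L^p$, and $2^{p-1}\equiv1\pmod p$. Raising each coordinate to the power $2^{p-1}$ and normalizing thus defines a fibrewise self-map of $S(E)$. Its degree on the fibres is a positive power of $2$, so its fibrewise mapping telescope is a model for the localization. Since $M$ is compact, a section of the telescope lies in a finite part of it. This part retracts fibrewise onto a copy of $S(E)$, which therefore has a section.
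\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Extend the section from Lemma \ref{section} to a section of $E$ over $\SU(p)\times\PU(p)$, and apply the bundle map $E\to M_p(\C)$ given by $y^{\otimes j}\mapsto y^j$. We get a continuous matrix-valued function $Z(b,[y])$ whose values are linear combinations of $y,\dots,y^{p-1}$. It does not vanish on $M$, and after scaling we have $\|Z\|<\pi/p$ everywhere. Write $Z=H_1+iH_2$ with $H_1,H_2$ self-adjoint, and put
$$y_1=y\exp(iH_1),\qquad y_2=y\exp(iH_2).$$
We claim that
\begin{equation}\label{three}
\text{if $y$, $y_1$ and $y_2$ are equidistributed, then $Z(b,[y])=0$.}
\end{equation}
Indeed, $H_\nu$ commutes with $y$, and it moves each eigenvalue of $y$ by an angle of absolute value less than $\pi/p$. If the result is again a regular $p$-gon, then all these angles agree. Since $H_\nu$ has trace zero, it vanishes.

Fix $\rho$ with $\pi(p-1)/p<\rho<\pi$. The set $\mathcal N=\exp\{a\in\mathfrak{su}(p)\mid\|a\|\le\rho\}$ is a neighbourhood of $\mathcal C$. The exponential map is an open embedding on the convex set $\{\|a\|<\pi\}$, so an isotopy of $\SU(p)$ shrinks $\mathcal N$ into any given neighbourhood of $1$. Combining this with a translation, we find for each $\delta>0$ a homeomorphism $\psi_\delta$ of $\SU(p)$, homotopic to the identity, such that $\psi_\delta^{-1}(\mathcal N)$ lies within distance $\delta$ of $\zeta$. Define $f_\delta\colon\PU(p)^2\to\SU(p)$ by
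$$b=\psi_\delta([x,y]),\qquad f_\delta(x,y)=\big[\psi_\delta([b,y_1]),\,y_2\big],$$
where $y_1$ and $y_2$ are formed using $Z(b,[y])$. Scaling $Z$ to zero and deforming $\psi_\delta$ to the identity shows that $f_\delta$ is homotopic to $[[[x,y],y],y]$.

We show that some $f_\delta$ misses $\zeta$. If not, choose solutions of $f_\delta(x,y)=\zeta$ along a sequence $\delta\to0$, such that the triples $(x,y,b)$ converge. For each solution, $y_2$ is equidistributed and $\psi_\delta([b,y_1])\in\mathcal C$. So in the limit $y_2$ is equidistributed and $[b,y_1]=\zeta$. In particular, in the limit $y_1$ is equidistributed and $b\in\mathcal C$. Hence $b\in\mathcal N$ for all but finitely many terms of the sequence, which forces $[x,y]\to\zeta$. So the limit of $y$ is equidistributed as well. By \eqref{three}, the limit satisfies $Z(b,[y])=0$. But then $y_1=y$ and $(b,[y])\in M$, where $Z$ does not vanish. This is a contradiction.

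By Lemma \ref{dense} and compactness, some $w'\in\SU(p)\ast\F_2$ with content $[[[x_1,x_2],x_2],x_2]$ also misses $\zeta$. Take $w=\zeta^{-1}w'$.
\end{proof}

\subsection{Open questions}
For $r\in\F_k^{(2)}$, the abelianized Fox derivatives vanish, and our argument gives nothing without passing to a covering. We have not been able to decide whether the resulting amplification is necessary.

\begin{question}
Does Theorem \ref{main} hold with $m=1$ for every non-trivial content?
\end{question}

The bound for composite $n$ in Theorem \ref{rank} comes from Lemma \ref{height}(1), and we have no example showing that the error must grow with $n$.

\begin{question}
For fixed $r$ and $|w|$, can the error in Theorem \ref{rank} be bounded independently of $n$?
\end{question}

\end{document}
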